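\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Main}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand\PP{\mathbb P}
\newcommand\C{\mathbb C}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cE{\mathcal E}
\newcommand\cH{\mathcal H}
\newcommand\cL{\mathcal L}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\newcommand\cT{\mathcal T}
\newcommand\bM{\mathbf M}
\newcommand\ee{\mathbf e}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ch{\operatorname{ch}}
\newcommand\Hom{\operatorname{Hom}}
\newcommand\Ext{\operatorname{Ext}}
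\newcommand\Hilb{\operatorname{Hilb}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\Spf{\operatorname{Spf}}
\newcommand\Br{\operatorname{Br}}
\newcommand\rk{\operatorname{rank}}
\newcommand\gr{\operatorname{gr}}
\newcommand\NL{\mathsf{NL}}
\newcommand\tors{\mathrm{tors}}
\newcommand\vir{\mathrm{vir}}

\title{Twisted sheaves and S-duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a complete linear system of surfaces with at worst ADE singularities in a Calabi--Yau threefold $X$. We prove that the Donaldson--Thomas invariants of ordinary and of Brauer-twisted sheaves on these surfaces together form one vector-valued modular form. The transformation $\tau\mapsto-1/\tau$ exchanges twisting by a Brauer class with weighting by a character of $H_2(X,\Z)_{\tors}$. In particular, the ordinary invariants determine the twisted ones.

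As an application we find a closed formula for an infinite family of Donaldson--Thomas invariants, of unbounded rank, of the intersection of four quadrics in $\PP^7$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Electric--magnetic duality should exchange two different counting problems. On a surface it trades $SU(r)$ bundles for $PSU(r)$ bundles \cite{VW}, and the latter are twisted sheaves \cite{JK}. On a Calabi--Yau threefold $X$, the S-duality conjecture discussed by Feyzbakhsh and Thomas \cite[Section 6]{FT} involves only one problem. It predicts that the series counting 2-dimensional sheaves transform among themselves under $\tau\mapsto-1/\tau$.

We show that there is a second problem on threefolds too, and that S-duality has the form
\begin{equation}\label{slogan}
\#\left(\begin{array}{c}\text{sheaves, weighted by a}\\ \text{character of }H_2(X,\Z)_{\tors}\end{array}\right)
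\ \stackrel{S}{\longleftrightarrow}\
\#\left(\begin{array}{c}\text{sheaves twisted by}\\ \text{a Brauer class}\end{array}\right).
\end{equation}
The two sides are indexed by the same group, because $\Br(X)=\Hom(H_2(X,\Z)_{\tors},\Q/\Z)$. But they count objects of different categories. The wall-crossing which reduces Donaldson--Thomas theory to curve counting \cite{FT,FT2} takes place inside $D^b(X)$, so it says nothing about the right-hand side. The twisted category can even be the derived category of another Calabi--Yau threefold $Y$. Then \eqref{slogan} computes invariants of $Y$ from those of $X$.

\subsection*{Statement of results}
Let $X$ be a smooth proper connected complex threefold with $K_X\cong\cO_X$ and $H^1(\cO_X)=0$. We allow algebraic spaces, in order to include small resolutions of nodal threefolds. Call a non-empty complete linear system $B=|L|\cong\PP^n$ an \emph{ADE system} if
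\begin{itemize}
\item every member is integral with at worst ADE singularities,
\item the general member $S$ is smooth with $H^1(\cO_S)=0$, and
\item some line bundle on $X$ has positive square on $S$.
\end{itemize}
The last condition is automatic for projective $X$.

Let $\Lambda=H_2(S,\Z)/\tors$, and let $N\subset\Lambda$ be the image of $\ker\big(H_2(S,\Z)\to H_2(X,\Z)\big)$. This is the \emph{vanishing lattice}. Torsion in $H_2(X,\Z)$ can make it smaller than its saturation $\overline N$. Set
$$
A\ :=\ N^*/N,\qquad I\ :=\ \overline N/N\ \subset\ A.
$$
For $\mu\in A$ and $m\in\Q$ we define in Section \ref{charges} a proper moduli space $M(\mu,m)$ of twisted sheaves on $X$, supported on members of $B$. Those on a smooth member are of the form $\cL\otimes I_Z$, where $\cL$ is a twisted line bundle of class $\ell\in\mu+N$ and $m=|Z|-\frac12\ell^2$.

Write $\ee(x)=e^{2\pi ix}$ and $q=\ee(\tau)$. The Brauer class of the twisting induces the character $\chi_\mu(x)=\ee(\mu\cdot x)$ of $I$. When $\chi_\mu=1$ we are counting ordinary sheaves. Translating $\mu$ by $I$ changes their curve class by torsion. Put
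$$
\Omega(\mu,m)\ :=\ \int_{[M(\mu,m)]^{\vir}}1,\qquad
h_\mu(\tau)\ :=\ \sum_{m\ge0}\Omega(\mu,m)\,q^{m-e(S)/24},
$$
and let $w:=\frac12(\rk N-e(S))$. For ample $L$ this is $-1-\frac12b_2(X)$.

\begin{Main}\label{main}
For any ADE system the series $h_\mu$ converge on the upper half plane, and
\begin{align*}
h_\mu(\tau+1)\ &=\ \ee\big(-\tfrac12\mu^2-\tfrac1{24}e(S)\big)\,h_\mu(\tau),\\
h_\mu(-1/\tau)\ &=\ \frac{(-1)^n(-i\tau)^{w}}{\sqrt{|A|}}\ \sum_{\nu\in A}\ee(\mu\cdot\nu)\,h_\nu(\tau).
\end{align*}
\end{Main}

If $L$ is ample and $H^*(X,\Z)$ is torsion-free, then $A=H^4(X,\Z)/c_1(L)H^2(X,\Z)$ and no twisted sheaves occur. Theorem \ref{main} is then the usual S-duality prediction \cite{GSY,AMP,FT} for the class $c_1(L)$. In general, taking a Fourier transform over $I$ gives the precise version of \eqref{slogan}.

\begin{Main}\label{exchange}
For any $\mu\in A$ and any character $\chi$ of $I$,
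$$
\sum_{x\in I}\overline{\chi(x)}\,h_{\mu+x}(-1/\tau)\ =\ \frac{(-1)^n(-i\tau)^{w}\,|I|}{\sqrt{|A|}}\sum_{\nu\colon\chi_\nu=\chi}\ee(\mu\cdot\nu)\,h_\nu(\tau).
$$
In particular, taking $\chi=1$, the series $\sum_{x\in I}h_{\mu+x}$ counting twisted sheaves by their rational Chern characters are determined by the torsion-refined counts of ordinary sheaves.
\end{Main}

For our main example take a general web of quadrics in $\PP^7$. Its base locus $Y$ is a projective Calabi--Yau threefold. The singular quadrics form an octic surface in $\PP^3$ with $84$ nodes. Let $X$ be a small resolution of the double cover of $\PP^3$ branched along this surface, and let $L$ be the pull back of $\cO(1)$. Addington \cite{Ad} proved that $D^b(Y)$ is the derived category of $X$ twisted by a Brauer class of order $2$. Here $A=\Z/8$. The even classes count ordinary sheaves on $X$, and the odd classes count objects of $D^b(Y)$.

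\begin{Main}\label{quadrics}
In this example $|L|$ is an ADE system. With $E_6=1-504q-\cdots$ the Eisenstein series, we have
\begin{align*}
h_0-h_4\ &=\ \frac{\eta(\tau)^{16}}{\eta(2\tau)^{31}}\cdot\frac{23E_6(\tau)-275E_6(2\tau)}{63}\\
&=\ q^{-23/12}\big(-4-120\,q-1468\,q^2-4520\,q^3+\cdots\big),\\[4pt]
h_1+h_3\ &=\ 512\,\frac{\eta(\tau)^{16}}{\eta(\tau/2)^{31}}\cdot\frac{1472E_6(\tau)-275E_6(\tau/2)}{63}\\
&=\ q^{1/48}\big(9728+1427968\,q^{1/2}+71031296\,q+\cdots\big).
\end{align*}
\end{Main}

Since $h_{-\mu}=h_\mu$, and $h_1,h_3$ have no exponent in common, this determines every twisted invariant in the class $L$. The only virtual counts that enter the proof are the two numbers $-4$ and $-120$. The output begins with $9728$, the number of conics on $Y$, and $1427968$, the genus $2$ degree $6$ Gopakumar--Vafa number of $Y$ in \cite{HKQ}. The exponent $\frac1{48}$ also shows that the torsion-refined untwisted series are not closed under S-duality by themselves.

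We prove Theorem \ref{main} by expressing $h_\mu$ through Noether--Lefschetz numbers, as proposed for ordinary sheaves in \cite[Section 6.2]{FT}. The difficulty is that whole components of $M(\mu,m)$ can lie over singular surfaces. We deal with this by letting the gerbe vary in the formal Brauer group of the surface. This raises the virtual dimension from $0$ to $\dim B$. The resulting cycle is finite over $B$, so it is determined by its restriction to the smooth surfaces.

We do not prove S-duality for all divisor classes. The ADE condition excludes reducible classes; see Section \ref{limits}.

\section{Twisted sheaves and their charges}\label{charges}

Fix an ADE system. The sequence $0\to\cO_X\to L\to K_S\to0$ gives
\begin{equation}\label{vanish}
H^{>0}(L)=0,\qquad n=h^2(\cO_S),
\end{equation}
and hence $H^1(\cO_D)=0$ for all $D\in B$. Write $\rho\colon\wt D\to D$ for the minimal resolution. Both surfaces are projective, since $D$ has rational singularities.

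We use Brieskorn's theorem \cite{Br} in the following form. The versal deformation of an ADE singularity has base $\mathfrak h/W$, and it has a simultaneous minimal resolution over $\mathfrak h$. Its monodromy group is the Weyl group $W$, generated by reflections in the exceptional curves. In particular $\wt D\to X$ is a deformation of $S\to X$. This identifies $H^2(\wt D,\Z)/\tors$ with $\Lambda$, up to monodromy.

\begin{Lem}\label{lattice}
The lattice $N$ is even and non-degenerate, with $2n$ positive directions. Monodromy acts trivially on $A$.
\end{Lem}

\begin{proof}
The space $N_\Q$ is the orthogonal complement of the image of $H^2(X,\Q)$. As $H^2(\cO_X)=0$, that image consists of $(1,1)$ classes, and it contains one of positive square. So the Hodge index theorem gives non-degeneracy and the signature. The lattice is even because it is orthogonal to $K_S=L|_S$.

Since $B$ is simply connected, the monodromy group is generated by local monodromies. These are products of reflections in classes $\delta$ of exceptional curves. Each $\delta$ lies in $N$, so the reflection $x\mapsto x+(x\cdot\delta)\delta$ is trivial on $N^*/N$.
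\end{proof}

\begin{Rem}\label{intermediate}
This lemma and everything in Sections \ref{charges}--\ref{proof} hold without change for any lattice between $N$ and $\overline N$.
\end{Rem}

Fix $\mu\in A$. Pairing with $\mu$ is a homomorphism $H_2(S,\Z)\to\Q/\Z$ which factors through the image in $H_2(X,\Z)$. Extend it to
$$
\beta\ \in\ \Hom\big(H_2(X,\Z),\Q/\Z\big)\ =\ H^2(X,\Q/\Z),
$$
and represent $\beta$ by a gerbe for the $r$th roots of unity. A $\beta$-twisted sheaf is a sheaf of weight one on this gerbe. Our invariants do not depend on these choices, by Theorem \ref{DTNL} below.

If $\chi_\mu=1$ then $\mu\in\overline N{}^*/N$. By unimodularity of $\Lambda$ we can then take $\beta$ in the image of $H^2(X,\Q)$. In that case $X$ carries a twisted line bundle, and tensoring with it identifies ordinary sheaves with twisted ones. If $\chi_\mu\ne1$ then $\beta$ is non-zero on $H_2(X,\Z)_{\tors}$, so its Brauer class is non-trivial.

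A twisted line bundle $\cL$ on $\wt D$ has a class $c_1(\cL):=\frac1rc_1(\cL^r)\in\Lambda_\Q$. We fix signs so that it reduces to $\beta|_{\wt D}$. Conversely, suppose $\ell\in\mu+N$ has type $(1,1)$. The exponential sequence shows that $\beta$ is trivial in $H^2(\wt D,\cO^*)$, so twisted line bundles exist. By the Lefschetz $(1,1)$ theorem, exactly
$$
t_S\ :=\ |H^2(S,\Z)_{\tors}|
$$
of them have class $\ell$.

Now let $F$ be a pure 2-dimensional twisted sheaf on $X$ with determinant $L$. It is a rank one torsion-free twisted sheaf on some $D\in B$. Choose a twisted line bundle $\cL$ on $\wt D$ and a map $\rho^*F\to\cL$ which is an isomorphism away from finitely many points of $D$. The cone of $F\to R\rho_*\cL$ has finite support. Let $k$ be the alternating sum of the lengths of its cohomology sheaves. We say that $F$ has \emph{charge} $(\mu,m)$ if
\begin{equation}\label{charge}
\ell:=c_1(\cL)\ \in\ \mu+N\qquad\text{and}\qquad m\ =\ k-\tfrac12\ell^2.
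\end{equation}
Twisting $\cL$ by an exceptional curve $\delta$ adds $\ell\cdot\delta-1$ to both $k$ and $\frac12\ell^2$. So \eqref{charge} does not depend on $\cL$.

\begin{Lem}\label{proper}
Sheaves of charge $(\mu,m)$ form a proper algebraic space $M(\mu,m)$, open in the moduli space of simple twisted sheaves on $X$. It is empty unless $m\ge0$ and $m\equiv-\frac12\mu^2\pmod\Z$.
\end{Lem}

\begin{proof}
Simple twisted sheaves form an algebraic space \cite{Li}. Take a family of sheaves $F$ as above over a complete discrete valuation ring. After a finite extension their supports have a simultaneous resolution $\rho$. Its total space is regular, so $(\rho^*F)^{**}$ is invertible. Using it as $\cL$ on both fibres shows that the charge is locally constant.

By \cite{AV}, the sheaf $\cL=\rho^*(F^{**})/\text{torsion}$ is invertible and $R\rho_*\cL=F^{**}$. For this choice $k$ is the length of $F^{**}/F$, so
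\begin{equation}\label{bound}
0\ \le\ k\ \le\ m,\qquad 0\ \le\ -\tfrac12\ell^2\ \le\ m
\end{equation}
by the Hodge index theorem. Stratify $B$ so that $D$ and $\wt D$ vary in projective families. On each stratum the Hodge index theorem also bounds the degree of $\ell$. So the $\cL$, and then the $F$, form a bounded family. Since the supports are integral and the sheaves have rank one on them, Langton's argument gives existence and uniqueness of limits.
\end{proof}

We give $M(\mu,m)$ its usual symmetric obstruction theory, with virtual tangent complex $(\tau^{[1,2]}R\Hom_X(F,F))[1]$. It comes from the derived moduli space of sheaves with determinant $L$. When $M(\mu,m)$ is smooth, $\Omega(\mu,m)$ is its signed Euler characteristic.

\section{Noether--Lefschetz numbers}

Over the locus of smooth surfaces in $B$, take a connected finite cover on which monodromy is trivial modulo $3$. Extend it to a generically finite map $\pi\colon B'\to B$ with $B'$ smooth and projective.

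Local monodromy groups on $B'$ are finite and torsion-free, hence trivial. So the local classifying maps to $\mathfrak h/W$ lift to $\mathfrak h$, and our family has simultaneous resolutions locally on $B'$. Therefore the polarised variation of Hodge structure with fibre $N$ extends to all of $B'$. Since the singularities are rational, its $(0,2)$ part is the rank $n$ bundle $\cH$ with fibres $H^2(\cO_D)$.

The vectors $\ell\in\mu+N$ with $-\frac12\ell^2=j$ form a covering space of $B'$. On it, $\ell^{0,2}$ is a holomorphic section of $\cH$. On its zero locus $\ell$ has bounded Hodge norm, so that locus is finite over $B'$. Push its normal cone forward to get an algebraic $n$-cycle $C_{\mu,j}$ on the total space of $\cH\to B'$. Define
\begin{equation}\label{NLdef}
\NL(\mu,j)\ :=\ \frac{\deg\,0_\cH^![C_{\mu,j}]}{\deg\pi}\,,\qquad\Theta_\mu\ :=\ \sum_{j\ge0}\NL(\mu,j)\,q^j.
\end{equation}
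Changing the sign of $\ell$ does not change the cone, so $\Theta_{-\mu}=\Theta_\mu$.

\begin{Thm}[Kudla--Millson]\label{KM}
The series $\Theta_\mu$ converge on the upper half plane, and
$$
\Theta_\mu(-1/\tau)\ =\ \frac{(-1)^n(-i\tau)^{\frac12\rk N}}{\sqrt{|A|}}\sum_{\nu\in A}\ee(\mu\cdot\nu)\,\Theta_\nu(\tau).
$$
\end{Thm}

\begin{proof}
The planes $(H^{2,0}\oplus H^{0,2})_{\mathbb R}$ define a smooth map from the compact manifold $B'$ to the quotient of the space of positive $2n$-planes in $N_{\mathbb R}$ by a torsion-free congruence subgroup. By Lemma \ref{lattice} we can take this subgroup to act trivially on $A$. The tautological bundle pulls back to $\cH$, and the section defined by $\ell$ pulls back to $\ell^{0,2}$.

The Kudla--Millson form of $\ell$ is, up to a scalar Gaussian factor, the pull back of a Thom form by this section \cite{Bra}. So $(\deg\pi)\Theta_\mu$ is the integral over $B'$ of the Kudla--Millson theta series of the lattice $N(-1)$. By \cite{KM}, in the vector-valued form \cite[Theorem 5.1]{BF}, its integral over any compact cycle is a holomorphic modular form of weight $\frac12\rk N$ for the Weil representation. See also \cite[Theorem 1.2]{Ga}. The stated formula is the action of $\tau\mapsto-1/\tau$ in that representation, since $N(-1)$ has signature $\rk N-4n$.
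\end{proof}

The next two sections prove the following.

\begin{Thm}\label{DTNL}
For every $\mu\in A$ we have $h_\mu=t_S\,\eta^{-e(S)}\,\Theta_\mu$.
\end{Thm}

\section{Deforming the gerbe}\label{deform}

Fix $(\mu,m)$ and write $M=M(\mu,m)$. By Jouanolou's trick there is an affine variety $T$ which is a torsor under a vector bundle on $B'$. Pull back identifies the Chow groups of $B'$ and $T$. Let $\cD\subset X_T$ be the family of surfaces, and regard $\cH=H^2(\cD,\cO)$ as a projective $\cO(T)$-module. Set
$$
R\ :=\ \prod_{i\ge0}\operatorname{Sym}^i\cH^*,\qquad J\ :=\ \prod_{i>0}\operatorname{Sym}^i\cH^*.
$$
This regular noetherian ring is the completion of the bundle $\cH$ along its zero section. There is a tautological class $\alpha\in H^2(\cD,\cO)\otimes J$.

We make two choices, both possible because $T$ is affine. Let $\wh X$ be the completion of $X_T$ along $\cD$. Coherent sheaves on thickenings of $\cD$ have no $H^3$, so $H^2(\wh X,\cO)\to\cH$ is onto. We lift $\alpha$ to $\wh X$. This gives compatible $\mathbb G_m$-gerbes
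\begin{equation}\label{gerbe}
\beta\cdot\exp(-2\pi i\alpha)\quad\text{on}\quad\wh X\times_T\Spec R/J^j,\qquad j\ge1.
\end{equation}
For the rest of this section, families of twisted sheaves are twisted by \eqref{gerbe}.

Secondly we choose a left inverse
$$
\operatorname{pr}\colon\ R\Gamma\big(X_T\setminus\cD,\,\cO(\cD)\big)\longrightarrow R\Gamma\big(X_T,\cO(\cD)\big)
$$
to restriction. The target is a projective module $P$ in degree $0$, by \eqref{vanish}. The source is the colimit of the $R\Gamma(X_T,\cO(i\cD))$. The obstruction to extending $\operatorname{pr}$ from one term to the next lies in $\Ext^1(R\Gamma(\cO_\cD(i\cD)),P)$. This vanishes because the first argument is perfect with Tor-amplitude in $[0,2]$.

\subsection{The moduli space}
Let $U$ be a derived affine scheme over $R/J^j$. Let $F$ be a twisted perfect complex on $\wh X_U$, supported on $\cD_U$, whose geometric fibres are sheaves of charge $(\mu,m)$.

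\'Etale locally we can trivialise the gerbe and regard $F$ as a perfect complex on $X_U$. So locally it has a determinant, with a trivialisation $s_F$ away from $\cD_U$. As $F$ has rank zero, this pair is unchanged when $F$ is tensored by a line bundle on the completion. It therefore glues to a line bundle $\det F$ on $X_U$, with a section $s_F$ over $X_U\setminus\cD_U$.

Let $\bM_j$ be the moduli functor of such $F$ together with
\begin{equation}\label{fix}
\text{an isomorphism }\phi\colon\det F\to\cO(\cD_U)\quad\text{and a homotopy }\operatorname{pr}(\phi(s_F))\simeq1,
\end{equation}
rigidified by the scalar automorphisms of $F$. Here $1$ is the canonical section of $\cO(\cD_U)$. By construction $\bM_{j+1}$ restricts to $\bM_j$.

\begin{Prop}\label{moduli}
The functor $\bM_j$ is a derived algebraic space, proper and quasi-smooth over $R/J^j$ of relative virtual dimension $-n$. Moreover:
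\begin{enumerate}
\item[(a)] its classical truncation parameterises flat families of twisted sheaves of charge $(\mu,m)$ on $\cD$;
\item[(b)] its relative tangent complex has the K-theory class of $R\Hom_X(F,F)[1]$, up to bundles pulled back from $T$;
\item[(c)] $[\bM_1]^{\vir}$ is the Gysin pull back of $[M]^{\vir}$ along $T\to B$.
\end{enumerate}
\end{Prop}

\begin{proof}
If $U$ is classical then $F$ is a flat sheaf, and $s_F$ extends to a section cutting out a relative divisor $\operatorname{Div}F$; see \cite{KnM}. So \eqref{fix} says that $\operatorname{Div}F=\cD_U$. The equation of $\cD_U$ then kills $F$ wherever $F$ is the cokernel of a square matrix. Since the fibres are pure, it kills $F$ everywhere. Conversely a flat family of rank one torsion-free sheaves on $\cD_U$ is invertible on a fibrewise dense open set, so its divisor is $\cD_U$. This proves (a). Twisted sheaves on $\cD$ form an algebraic stack \cite{Li,HLP}, so the truncation is an algebraic space. It is a nilpotent thickening of $M\times_BT$, hence proper.

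Deformations of $F$ are governed by $R\Hom_X(F,F)[1]$. Imposing \eqref{fix} replaces this by the fibre of a map
$$
R\Hom_X(F,F)[1]\longrightarrow\operatorname{Cone}\big(R\Gamma(\cO_X)\to R\Gamma(\cO_X(D))\big).
$$
At a closed point the target has cohomology $T_B$ in degree $0$ and $H^3(\cO_X)$ in degree $2$. In degree $2$ the map is the trace on $\Ext^3(F,F)$. This is Serre dual to $\C\to\Hom(F,F)$, so it is an isomorphism. After rigidifying, the tangent complex is therefore the fibre of
$$
\big(\tau^{[1,2]}R\Hom_X(F,F)\big)[1]\longrightarrow T_B.
$$
It is perfect of amplitude $[0,1]$ and rank $-n$, and (b) follows. Like perfect complexes themselves, the functor is nilcomplete and infinitesimally cohesive. So it is representable by Lurie's criterion \cite[Appendix C]{TV}.

For $j=1$ the gerbe is just $\beta$. Take the product of $T$ with the derived enhancement of $M$, and complete it along $M\times_BT$. There $\bM_1$ is the derived zero locus of the section of $T_B$ given by $\operatorname{pr}(\phi(s_F))$ modulo $1$. On the classical truncation this section is pulled back from equations for the diagonal of $B$. This gives (c).
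\end{proof}

The complexes $R\Gamma(\bM_j,\cO)$ are thus perfect and compatible with base change. Their limit is a perfect complex $\cN$ of $R$-modules. The virtual Riemann--Roch theorem \cite{Kh} says that $\ch(\cN\otimes R/J)$ is the push forward of $[\bM_1]^{\vir}$ capped with a Todd class. Its leading term gives
\begin{equation}\label{GRR}
\ch_n\big(\cN\otimes^L_RR/J\big)\ =\ \Omega(\mu,m)\cdot\pi^*[\mathrm{pt}]\quad\text{in }CH^n(T)_\Q=CH^n(B')_\Q.
\end{equation}

By quasi-smoothness, $\wh\bM:=\varinjlim\bM_j$ is locally the derived zero locus of finitely many functions on a smooth formal $R$-scheme. After base change to any complete noetherian local ring, its structure sheaf therefore has finitely many homotopy sheaves, all coherent. The cohomology of the structure sheaf is the base change of $\cN$.

\subsection{The support of $\cN$}
Every closed point of $\Spec R$ is a closed point $p$ of the zero section $T$. Fix one, with surface $D$. Let $\cO_p$ be the completed local ring of $T$, and $R_p\cong\cO_p[[a_1,\dots,a_n]]$ that of $R$. The $a_i$ are the components of $\alpha$. Fix a simultaneous resolution $\rho\colon\cS\to\cD$ over $\Spf\cO_p$.

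A rational $(1,1)$ class $\ell$ on $\wt D$ extends horizontally, giving $\ell^{0,2}\in\cH\otimes\mathfrak m_p$. Let
$$
\Gamma_\ell\ :=\ \{\alpha=\ell^{0,2}\}\ \subset\ \Spec R_p
$$
be its graph. The next lemma is a form of an observation of C\u ald\u araru \cite[Section 4]{Ca}.

\begin{Lem}\label{lines}
A twisted line bundle of class $\ell$ on $\wt D$ extends to $\cS$ over a complete local $R_p$-algebra if and only if $\alpha=\ell^{0,2}$ in that algebra. The extension is unique.
\end{Lem}

\begin{proof}
On each infinitesimal neighbourhood of $\wt D$ in $\cS$, the image of $\beta$ in $H^2(\cO^*)$ is $\exp(2\pi i\,\ell^{0,2})$. So over $\Gamma_\ell$ the exponential sequence trivialises \eqref{gerbe} and produces a twisted line bundle of class $\ell$. Torsion line bundles extend, so every twisted line bundle of class $\ell$ extends over $\Gamma_\ell$.

Tensoring with the inverse of this extension reduces the question to extending $\cO_{\wt D}$, with twisting $\exp(-2\pi i(\alpha-\ell^{0,2}))$. Over an Artin ring with maximal ideal $\mathfrak m$, the obstruction is $\alpha-\ell^{0,2}\in H^2(\mathfrak m\cO_\cS)=\cH\otimes\mathfrak m$. The choices are a torsor under $H^1(\mathfrak m\cO_\cS)=0$.
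\end{proof}

\begin{Lem}\label{finite}
The $a_i$ are nilpotent on the fibre of $\wh\bM$ over $p\in T$. Hence the cohomology modules of $\cN\otimes R_p$ are finite over $\cO_p$.
\end{Lem}

\begin{proof}
Otherwise that fibre has a point with values in $\C[[t]]$ on which $\alpha\ne0$. This is a twisted sheaf $F$ on $D\times\Spf\C[[t]]$. The formal scheme $\wt D\times\Spf\C[[t]]$ is regular, so $(\rho^*F)^{**}$ is a twisted line bundle on it. The family is constant, so $\ell^{0,2}=0$. Lemma \ref{lines} gives $\alpha=0$, a contradiction.

Thus $\cN\otimes^L\C[[a_1,\dots,a_n]]$ has finite length cohomology. So the support of $\cN\otimes R_p$ meets the fibre over $p$ only at the origin, and is finite over $\cO_p$ by completeness.
\end{proof}

So $\cN$ is supported in codimension at least $n$. Let $z$ be the alternating sum of the codimension $n$ cycles of its cohomology modules. By Lemma \ref{finite}, every component of $z|_{R_p}$ dominates $\Spec\cO_p$. This is why the singular surfaces need no separate calculation.

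\begin{Prop}\label{cycle}
On $\Spec R_p$ we have
$$
z\ =\ t_S\sum_\ell e\big(\Hilb^{m+\ell^2/2}S\big)\,[\Gamma_\ell].
$$
The sum is over the finitely many $(1,1)$ classes $\ell\in\mu+N$ on $\wt D$ with $m+\frac12\ell^2\in\Z_{\ge0}$.
\end{Prop}

\begin{proof}
Choose an injective local homomorphism $\cO_p\to V=\kappa[[t]]$ with $\kappa$ algebraically closed. For instance, send local coordinates to algebraically independent multiples of $t$. Let $K$ be the fraction field of $V$. It contains that of $\cO_p$, so it suffices to prove the formula after base change to $K$. The surface $\cD_K$ is smooth. So $\rho\colon\cS_V\to\cD_V$ contracts only curves in the central fibre, and is an isomorphism in codimension one.

By Lemma \ref{finite}, $\wh\bM_V$ is a proper $t$-adic formal space over $V$. Its rigid generic fibre $\bM_K$ is proper and quasi-smooth of virtual dimension $0$. Write $M_K$ for its classical truncation. We must compute the $0$-cycle of $R\Gamma(\bM_K,\cO)$ as a complex of $K[a_1,\dots,a_n]$-modules.

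\smallskip\noindent\emph{Step 1: maps from Hilbert schemes.}
Take a twisted line bundle $\cL_0$ on $\wt D$ whose class $\ell$ occurs in the sum, and set $k=m+\frac12\ell^2$. Extend it to $\cL$ on $\cS_V$, with $\alpha=\ell^{0,2}$, and put $G=\rho_*\cL$.

Then $G$ is flat over $V$ and invertible on the generic fibre. Its central fibre embeds in $\rho_*\cL_0$, so it is torsion-free of rank one. The sheaf $R^1\rho_*\cL$ has finite length, so its derived central fibre has alternating length zero. Hence $G/tG$ has charge $(\mu,-\frac12\ell^2)$.

Taking kernels therefore maps the formal Quot scheme of length $k$ quotients of $G$ to $\wh\bM_V$. The generic fibre of this Quot scheme is the analytification of $\Hilb^k\cD_K$. We obtain
\begin{equation}\label{iso}
\coprod_{\cL_0}\Hilb^{k}\cD_K\longrightarrow M_K.
\end{equation}

\smallskip\noindent\emph{Step 2: the map \eqref{iso} is an isomorphism.}
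A point of $M_K$ is a twisted sheaf $F$ over a finite extension $V'$ of $V$. Since $\cS_{V'}$ is regular, $\cL=(\rho^*F)^{**}$ is invertible. By Lemma \ref{lines} it is the unique extension of its central fibre $\cL_0$, and $\alpha=\ell^{0,2}$. The bundle $\cL_0$ is defined over $\C$ because $H^1(\cO_{\wt D})=0$.

The map $F\to\rho_*\cL$ is injective on the central fibre, and an isomorphism away from finitely many points of it. So its cokernel is finite and flat over $V'$, of length $m+\frac12\ell^2$ by \eqref{charge}. Thus $F$ is in the image of \eqref{iso}. As $\rho$ is an isomorphism in codimension one, this construction recovers $\cL$ and the quotient from any kernel in Step 1. So \eqref{iso} is bijective.

Next, $\mathcal Hom_\cD(F,F)=\cO_\cD$ by normality, and $H^1(\cO_\cD)=0$. A section of $\mathcal Ext^1_\cD(F,F)$ describes local first-order deformations of $F$, whose obstruction to gluing lies in $H^2(\cO_\cD)$. Exactly one first-order change of $\alpha$ cancels it. So the tangent space to $M_K$ at $F=G\otimes I_Z$ is
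$$
H^0\big(\mathcal Ext^1_{\cD_K}(I_Z,I_Z)\big)\ =\ \Hom(I_Z,\cO_Z),
$$
the tangent space to the Hilbert scheme. Hence \eqref{iso} is a bijective closed immersion of a smooth space which is onto on tangent spaces. It is an isomorphism.

\smallskip\noindent\emph{Step 3: the obstruction bundle.}
Let $\iota$ be the inclusion of $\cD$, whose normal bundle over $K$ is its canonical bundle $\omega$. The triangle $F(-\cD)[1]\to L\iota^*\iota_*F\to F$ gives, in the K-theory of $\Hilb^k\cD_K$,
$$
[R\Hom_X(F,F)]\ =\ [R\Hom_{\cD_K}(I_Z,I_Z)]-[R\Hom_{\cD_K}(I_Z,I_Z\otimes\omega)].
$$
The twisted line bundle $G$ has cancelled. Up to trivial bundles, the first term on the right is $-[T_{\Hilb}]$, and the second is its Serre dual. By Proposition \ref{moduli}(b) the obstruction bundle $\mathrm{Ob}$ of $\bM_K$ therefore has class $[T^*_{\Hilb}]$.

Since $M_K$ is smooth, the homotopy sheaves of $\bM_K$ are $\Lambda^i\mathrm{Ob}^*$. By GAGA and Riemann--Roch the component of $\cL_0$ contributes
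$$
\sum_i(-1)^i\chi\big(\Lambda^i\mathrm{Ob}^*\big)\ =\ \int c_{2k}(T^*_{\Hilb})\ =\ e(\Hilb^kS),
$$
at the point $\alpha=\ell^{0,2}$. Each $\ell$ comes from $t_S$ bundles $\cL_0$.
\end{proof}

\section{Proof of the main theorem}\label{proof}

\begin{proof}[Proof of Theorem \ref{DTNL}]
A finitely generated $R$-module $P$ defines a coherent sheaf $\gr_JP$ on the total space of $\cH\to T$. We use two standard properties of deformation to the normal cone. First, $P$ and $\gr_JP$ have the same derived restriction to the zero section in $K_0(T)$. Secondly, if $P$ is supported in codimension $\ge n$ then so is $\gr_JP$, and its codimension $n$ cycle is the specialisation of that of $P$.

Apply this to the cohomology modules of $\cN$. If $C$ is the specialisation of $z$, we get
$$
\ch_n\big(\cN\otimes^L_RR/J\big)\ =\ 0^!_\cH[C].
$$
The cycle $C$ can be computed after completing at each $p\in T$. There $\Gamma_\ell$ specialises to the normal cone of the zero locus of $\ell^{0,2}$. So Proposition \ref{cycle} shows that $C$ is the pull back to $T$ of
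$$
t_S\sum_{k\ge0}e(\Hilb^kS)\,C_{\mu,m-k}.
$$
Compare with \eqref{GRR} and take degrees on $B'$. This gives
$$
\Omega(\mu,m)\ =\ t_S\sum_{k\ge0}e(\Hilb^kS)\,\NL(\mu,m-k).
$$
G\"ottsche's formula $\sum_ke(\Hilb^kS)\,q^{k-e(S)/24}=\eta^{-e(S)}$ \cite{Go} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{exchange}]
The rule for $\tau\mapsto\tau+1$ follows from Lemma \ref{proper}. Convergence and the rule for $\tau\mapsto-1/\tau$ follow from Theorems \ref{KM} and \ref{DTNL}, with $\eta(-1/\tau)=\sqrt{-i\tau}\,\eta(\tau)$. For Theorem \ref{exchange}, apply this rule to each $h_{\mu+x}$ and use orthogonality of the characters of $I$.
\end{proof}

\begin{Rem}\label{quintic}
The hyperplane sections of a general quintic threefold form an ADE system with $I=0$. Indeed quintic forms on $\PP^3$ realise all $5$-jets at a point. So the surfaces with a singularity other than $A_1,\dots,A_4,D_4$ have codimension at least $5$, while hyperplanes move in only $4$ parameters. Together with \cite[Theorem 15.5]{Sh2}, Theorem \ref{main} then identifies $(h_\mu)$ with the modular form of \cite{GSY}.
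\end{Rem}

\section{The intersection of four quadrics}

We now prove Theorem \ref{quadrics}. Let $V=\C^8$, take a general web of quadrics in $\PP(V)$, and let $f\colon X\to\PP^3$ be as in the introduction. There are $84$ exceptional curves $C$, each with normal bundle $\cO(-1)^{\oplus2}$. We have $b_2(X)=1$ \cite{Ad,KKSS} and
$$
e(X)\ =\ -296+2\cdot84\ =\ -128.
$$
The members of $B$ are the preimages of planes. The general one $S$ is a simply connected double plane. With $h=c_1(L)|_S$, it has $K_S=h$, $h^2=2$, $\chi(\cO_S)=4$ and $e(S)=46$. Thus $n=3$, and $\overline N=h^\perp$ has rank $43$ and discriminant group $\Z/2$.

\begin{Lem}\label{ADE}
Every plane section of the octic is reduced with only double points, and $|L|$ is an ADE system.
\end{Lem}

\begin{proof}
Consider a net of quadrics with a marked point of corank one. In affine coordinates $x_1,x_2$ its matrix is $\left(\begin{smallmatrix}\lambda&v^t\\v&1+W\end{smallmatrix}\right)$, where $\lambda$, $v=\sum x_iv_i$ and $W=\sum x_iW_i$ are linear. The discriminant curve has local equation
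$$
\lambda-v^tv+v^tWv-v^tW^2v+\cdots.
$$
The marked point moves in one parameter, and a web contains a three-parameter family of nets. So a general web avoids any condition of codimension $\ge5$ on $(\lambda,v,W)$.

A triple point requires $\lambda=0$ and $v^tv=0$, which has codimension $5$. A non-isolated double point requires $\lambda=0$ and $\rk(v^tv)=1$, which has codimension $3$. We may assume that $v^tv=x_1^2$, and that $v_2\ne0$ since otherwise the codimension is already greater than $5$. Completing the square, the coefficients of $x_2^3$ and $x_2^4$ must vanish:
$$
v_2^tW_2v_2=0,\qquad\big(v_2^tW_1v_2+2v_1^tW_2v_2\big)^2=4\,v_2^tW_2^2v_2.
$$
These are two further independent conditions.

Points of corank two are the nodes of the octic, where any plane section has multiplicity exactly two. This proves the first claim. So the double planes $D_0$ have only $A_k$ singularities.

A linear form vanishing at a node vanishes to order one at the generic point of the corresponding $C$. So the preimage $D\subset X$ of $D_0$ has isolated singularities and is normal. The map $D\to D_0$ is crepant, so $D$ has only ADE singularities.
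\end{proof}

\subsection{The gerbe}
The even Clifford algebra of the web is
$$
\cB\ =\ \cO\ \oplus\ \Lambda^2V(-1)\ \oplus\ \Lambda^4V(-2)\ \oplus\ \Lambda^6V(-3)\ \oplus\ \cO(-4)\quad\text{on }\PP^3.
$$
Choose a line $\PP(U)\subset Y$. Since $Y$ is smooth, the line misses the vertices of all the quadrics. So $\cE=U^\perp/U$ is a rank $4$ quadratic bundle on $\PP^3$, of class $6[\cO]-2[\cO(1)]$. Its even Clifford algebra is
$$
\cB'\ =\ \cO\ \oplus\ (\Lambda^2\cE)(-1)\ \oplus\ \cO(-4).
$$
We use two results of Kuznetsov.
\begin{itemize}
\item There is an Azumaya algebra $\cA$ of rank $4$ on $X$ with $f_*\cA=\cB'$. Its $\PP^1$-bundle restricts to the Hirzebruch surface $\mathbb F_1$ over each $C$ \cite[Sections 4 and 5]{Ku1}.
\item The algebras $\cB$ and $\cB'$ are Morita equivalent \cite{Ku2}.
\end{itemize}
The Brauer class of $\cA$ is the one in Addington's equivalence.

Let $\beta=w_2(\cA)\in H^2(X,\Z/2)$, so that $\cA=\mathcal End(\cT')$ for a $\beta$-twisted bundle $\cT'$ of rank $2$. Tensoring $\cT'$ with the Morita bimodule gives a $\beta$-twisted bundle $\cT$ of rank $8$ with an action of $f^*\cB$. Away from the nodes $f_*\mathcal End(\cT)=\cB$. On a plane we compute $\chi(\cB')=1-3+3=1$ and $\chi(\cB)=1+28+3=32$. So Riemann--Roch on $S$ gives
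\begin{equation}\label{c2}
c_2(\cA|_S)\ =\ 16-1\ =\ 15,\qquad c_2(\mathcal End\,\cT|_S)\ =\ 256-32\ =\ 224.
\end{equation}

Lift $\beta|_S$ to $\xi\in\Lambda$. Then $\xi^2\equiv-c_2(\cA|_S)\equiv1\pmod4$. Since $h$ is characteristic, $\xi\cdot h$ is odd. We take
$$
N\ =\ \{x\in h^\perp\colon x\cdot\xi\text{ is even}\}.
$$
This contains the vanishing lattice, so Remark \ref{intermediate} applies. (The two are equal by \cite[Appendix A]{KKSS}.) The projection $\ell$ of $\frac12\xi$ to $h^\perp_\Q$ lies in $N^*$, and
$$
-\tfrac12\ell^2\ =\ \tfrac1{16}\big((\xi\cdot h)^2-2\xi^2\big)\ \equiv\ -\tfrac1{16}\pmod{\tfrac12\Z}.
$$
So $\ell$ has order at least $8$ in $A$, while $|A|\le8$. Taking $\ell$ or $3\ell$ as generator, we identify $A$ with $\Z/8$ in such a way that the exponents of $\Theta_a$ lie in $-\frac1{16}a^2+\Z$. Then $I=\{0,4\}$. For odd $a$, the gerbe of Section \ref{charges} can be taken to be $\beta$ plus a rational multiple of $c_1(L)$.

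\subsection{The twisted series have no polar terms}

\begin{Lem}\label{spinor}
Let $\cM$ be a locally free $\cB$-module of rank $16$ on a plane in $\PP^3$. If $H^0(\cM)\ne0$ then $\cM$ contains $\cO\oplus\cO(-1)^{\oplus10}\oplus\cO(-2)^{\oplus5}$. In particular $\deg\cM\ge-20$, and equality implies $\chi(\cM)=1$.
\end{Lem}

\begin{proof}
At the generic point the centre of $\cB$ is the function field of the double plane. At the geometric generic point, $\cM$ is therefore the sum $S^+\oplus S^-$ of the half-spin modules. A non-zero section $s=(s^+,s^-)$ has both components non-zero, because they are Galois conjugate.

The summand $\Lambda^2V$ acts as $\mathfrak{so}_8$. We claim that $\dim(\mathfrak{so}_8\cdot s)\ge11$. Consider the $\mathrm{Spin}_8$-orbit of $([s^+],[s^-])$ in $\PP^7\times\PP^7$.
\begin{itemize}
\item If one spinor is not null, its orbit has dimension $7$. Its stabiliser $\mathrm{Spin}_7$ has orbits of dimension $\ge6$ on the other factor.
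\item If both are null, the orbit is either open in the product of two quadrics, of dimension $12$, or it is the closed orbit $OG(3,8)$, of dimension $9$.
\end{itemize}
In the last case $s^\pm$ are highest weight vectors for a common Borel subgroup. Its torus scales them independently, adding two dimensions. This proves the claim.

The summand $\Lambda^4V$ acts as all pairs of traceless symmetric endomorphisms of $S^+$ and $S^-$. So $\Lambda^4V\cdot s=S^+\oplus S^-$. We can therefore extend $s$ to a basis of the generic fibre using ten elements of $\Lambda^2V$ and five of $\Lambda^4V$. This gives the inclusion, which is an isomorphism if the degrees agree.
\end{proof}

\begin{Prop}\label{gap}
For odd $a$ we have $\Theta_a=O(q^{31/16})$.
\end{Prop}

\begin{proof}
Let $\ell\in a+N$ be a $(1,1)$ class on some $\wt D$. Write $-\frac12\ell^2=\frac d{16}$, so that $d\equiv-1\pmod8$. We must show $d\ge31$.

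Adding a rational multiple of $h$ moves $\ell$ into $\frac12\xi+\Lambda$. The result is the class of a $\beta$-twisted line bundle. Tensor it with $\cT$ to get an ordinary rank $8$ bundle $E$ on $\wt D$ with an action of $\cB$. Since $b_2(X)=1$, we have $c_1(E)=8(\ell+\sigma h)$ for some $\sigma\in\Q$. By \eqref{c2} and Riemann--Roch,
$$
\chi(E)\ =\ 16+8\big(\sigma-\tfrac12\big)^2-\tfrac d2\,.
$$
This is an integer and $d$ is odd, so $\sigma\in\frac14+\frac12\Z$. We may twist $E$ by $L$. We may also dualise it, using the anti-involution of $\cB$. So we can assume that $\sigma=\frac34$, and then $\chi(E)=\frac12(33-d)$.

Let $\cM$ be the double dual of the push forward of $E$ to the plane. It is a $\cB$-module of rank $16$ and degree $16\sigma-32=-20$. Passing to the double dual and discarding the first higher direct image can only increase the Euler characteristic, so $\chi(\cM)\ge\chi(E)$.

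The module $\cM^*(-3)$ has degree $-28$, so it has no sections by Lemma \ref{spinor}. Thus $H^2(\cM)=0$. If $d<31$ then $\chi(\cM)>1$, so $\cM$ has a section. But then Lemma \ref{spinor} gives $\chi(\cM)=1$, a contradiction.
\end{proof}

\subsection{Two untwisted coefficients}

\begin{Prop}\label{two}
We have $h_0=q^{-23/12}(-4+384\,q+\cdots)$ and $h_4=q^{-23/12}(504\,q+\cdots)$.
\end{Prop}

\begin{proof}
These count ordinary sheaves $F$ with $\ell\in h^\perp$, for which $\chi(F)=4-m$. Choose $\cL$ as in \eqref{bound}. If $m=0$ then $F=\cO_D$. If $m=1$ then either $F$ is the ideal sheaf of a point of $D$, or $F$ is reflexive and $\ell^2=-2$.

In the last case $\chi(\cL)=3$. So either $\ell$ is effective or $h^0(h-\ell)\ge3$. Suppose the latter. The general member of the moving part of $|h-\ell|$ has degree at most $2$, and it has no rational components because $\wt D$ is of general type. So it is the double cover of a line. It moves in at least two parameters, so its class is $h$. Hence $-\ell$ is effective.

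Either way, $\ell$ is a root of one of the $A_k$ configurations contracted by $\wt D\to D_0$. Its coefficients are $0$ or $\pm1$. As $F\not\cong\cO_D$, it follows that $F=\cO_D(\pm C)$ for one of the $84$ curves $C$. Conversely these sheaves have $\chi=3$. Their class in $A$ is $4$, because $\beta\cdot C\ne0$.

It remains to find the scheme structures. Let $Z$ be empty, a point, or a curve $C$. Then $H^{>0}(I_Z\otimes L)=0$. For the cokernel $F$ of $L^{-1}\to I_Z$, Serre duality gives $\Ext^1(F,L^{-1})=\C$ and $\Ext^2(F,L^{-1})=0$. So the extension $I_Z$ deforms uniquely with $F$. As in \cite{FT}, the moduli space is therefore the bundle $\PP(H^0(I_Z\otimes L))$ over the Hilbert scheme of $Z$. Duality exchanges $\cO_D(-C)$ and $\cO_D(C)$.

So $M(0,0)=\PP^3$, the space $M(0,1)$ is a $\PP^2$-bundle over $X$, and $M(4,1)$ consists of $168$ copies of $\PP^2$. Their signed Euler characteristics are $-4$, $384$ and $504$.
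\end{proof}

\begin{proof}[Proof of Theorem \ref{quadrics}]
Set
$$
\theta\ =\ \frac{\eta(\tau)^2}{\eta(2\tau)}\ =\ 1-2q+\cdots,\qquad
\psi\ =\ \frac{\eta(\tau)^2}{\eta(\tau/2)}\ =\ q^{1/16}\big(1+q^{1/2}+\cdots\big).
$$
Neither vanishes on the upper half plane, and $\theta(-1/\tau)=\sqrt{-2i\tau}\,\psi(\tau)$. By Theorem \ref{KM},
$$
(\Theta_0-\Theta_4)(-1/\tau)\ =\ -\sqrt2\,(-i\tau)^{43/2}\,(\Theta_1+\Theta_3)(\tau).
$$
So the power series $g=(\Theta_0-\Theta_4)/\theta^{31}$ satisfies
\begin{equation}\label{gS}
\tau^{-6}g(-1/\tau)\ =\ 2^{-15}\,(\Theta_1+\Theta_3)/\psi^{31}.
\end{equation}
By Proposition \ref{gap} the right-hand side is a power series in $q^{1/2}$. Hence $g$ is a holomorphic modular form of weight $6$ for $\Gamma_0(2)$. These forms are spanned by $E_6(\tau)$ and $E_6(2\tau)$.

By Theorem \ref{DTNL} and Proposition \ref{two},
$$
g\ =\ (-4-120q)(1-46q)(1+62q)+O(q^2)\ =\ -4-184\,q+O(q^2).
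$$
Therefore $63\,g=23E_6(\tau)-275E_6(2\tau)$, which gives the first formula. It follows that
$$
63\,\tau^{-6}g(-1/\tau)\ =\ 23E_6(\tau)-\tfrac{275}{64}E_6(\tau/2).
$$
Substituting into \eqref{gS} gives the second.
\end{proof}

\begin{Rem}
For odd $a$, Addington's equivalence identifies $M(a,m)$ with a proper open subspace of the moduli space of simple objects of $D^b(Y)$. It takes a general point of $X$ to a spinor bundle of rank $4$. So the ranks of these objects are unbounded as $m$ grows. We regard the agreement of the first two coefficients with the curve counts in \cite{HKQ} as a check. We have not identified the moduli spaces with spaces of curves.
\end{Rem}

\section{Relationship to earlier work}

The shape of Theorem \ref{DTNL} was proposed for ordinary sheaves in \cite[Section 6.2]{FT}, following a suggestion of Maulik and using \cite{Ga}. Gholampour and Sheshmani \cite{GS} had obtained such a formula for ordinary sheaves on the fibres of K3 fibrations. Sheshmani \cite{Sh2,Sh3} studies the hyperplane class of the quintic. He determines the principal part of the series and computes Behrend weights on singular sections. Section \ref{deform} replaces calculations at the singularities by a dimension count, and treats all gerbes at once.

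The idea that a sheaf can be made to deform by deforming a gerbe along with it goes back to C\u ald\u araru \cite{Ca}. It also appears in semiregularity theorems; see \cite{Pe} and the references there. Our use of it is to enlarge a virtual cycle until it is finite over the linear system.

On surfaces, the role of twisted sheaves in S-duality is due to Jiang and Kool \cite{JK}. Torsion-refined curve counts on the nodal octic double solid were introduced by Katz, Klemm, Schimannek and Sharpe \cite{KKSS}. They relate them to $Y$ by mirror symmetry and analytic continuation in the K\"ahler parameter. The relation in Theorem \ref{quadrics} is of a different kind, since $\tau$ is dual to the point class. For D4-D2-D0 series of threefolds with torsion, or related to such threefolds, see \cite{Mc,MS}. We have not found the exchange \eqref{slogan} for Donaldson--Thomas invariants, or the formulae of Theorem \ref{quadrics}, in the literature.

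\section{Other divisor classes}\label{limits}

The ADE hypothesis has two essential uses. It makes the local monodromy finite, so that $B'$ is a compact cycle to which Theorem \ref{KM} applies. It also gives $H^2(\cO_D)=H^2(\cO_{\wt D})$, which underlies Lemma \ref{finite}.

Both can fail for worse singularities. In particular our proof does not cover the classes $nH$ with $n\gg0$, whose invariants are related to curve counts in \cite{FT}. For those classes one expects mock modular forms \cite{AMP}, and the cycle $z$ may have components over reducible and non-reduced surfaces. We expect the modular completions to transform under the Weil representation of the vanishing lattice, so that \eqref{slogan} continues to hold. We have not proved this.

\end{document}
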